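\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\M}{\operatorname{M}}
\newcommand{\h}{\operatorname{H}}
\newcommand{\Syl}{\operatorname{Syl}}
\newcommand{\ent}{\operatorname{ent}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\RP}{\mathbb{RP}^1}

\begin{document}

\title[Elliptic weights and the limit shape for cruciform regions]{Elliptic weights and the limit shape for domino tilings of cruciform regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ciucu showed that the domino tilings of the cruciform regions $C_{m,n}^{a,b,c,d}$ are counted by a product formula, and Lai and Nguyen found a $q$-analogue. We prove an elliptic product formula with six free parameters, valid for all tileable cruciform regions. It follows from a result for arbitrary train-track weights, which expresses the tiling generating function through the Sylvester determinant of four polynomials. We also prove a converse: among nondegenerate train-track weights, only the elliptic ones and their limits make the generating functions factor into pairwise interactions of the four families of tracks. Finally, we determine the limit shape and the arctic curve of a uniformly random tiling, answering a question of Ciucu.
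\end{abstract}

\maketitle

\section{Introduction}

The cruciform region $C_{m,n}^{a,b,c,d}$ of Ciucu \cite{C} is a cross on the square lattice with zigzag sides. Its two bars have widths $m$ and $n$, and its four piers have lengths $a,b,c,d$; a pier of negative length is a bay. Put
\[
N=m+n+1,\qquad (A_1,A_2,A_3,A_4)=(m-a,\,n-b,\,m-c,\,n-d).
\]
For a tileable region the $A_k$ are nonnegative and add up to $N$. With $\h(\nu)=0!\,1!\cdots(\nu-1)!$, the main theorem of \cite{C} gives the number of domino tilings as\footnote{The exponent of 2 equals the one in \cite[Theorem 2.1]{BC}. In the arXiv text of \cite{C} the term $\frac12(a+c)(b+d)$ is printed with the opposite sign.}
\begin{equation}
2^{\binom{n+1}2+\binom{a+1}2+\binom{c+1}2+A_1A_3}\;\h(N)^2\prod_{k=1}^4\frac{\h(A_k)}{\h(N-A_k)}.
\label{ciucu}
\end{equation}
The regions were introduced in order to approach Di Francesco's conjecture on Aztec triangles. That conjecture has since been proved \cite{KKS,CHK,BC}, and the proof in \cite{BC} relies on \eqref{ciucu}.

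The closest earlier work on weighted versions of \eqref{ciucu} is that of Lai and Nguyen \cite{LN}. For positive $a,b,c,d$ they give a product formula for a weight with parameters $e,f,g,h,q$ subject to one relation. Up to rescaling the weights around vertices, this leaves the single parameter $q$. More is known for two classical regions. For the Aztec diamond, Boutillier and de Tili\`ere \cite{BdT} have a product formula with an arbitrary parameter on each train track. For lozenge tilings of a hexagon, Morales, Pak and Panova \cite{MPP} have determinant formulas for multivariate weights, and Borodin, Gorin and Rains \cite{BGR} have an elliptic version of MacMahon's product formula (see also Schlosser \cite{Sch}).

Our main result, Theorem \ref{ell}, lifts \eqref{ciucu} to the elliptic level. To prove it we first allow an arbitrary parameter on each train track, as in Kenyon's critical weights \cite{Ken}. The generating function is then a product of linear factors and one $N\times N$ determinant, in which the four piers play the same role (Theorem \ref{det}). This accounts for the symmetry in $A_1,\dots,A_4$ of the hyperfactorials in \eqref{ciucu}. It also lets us prove that the elliptic level is the highest one at which a factorization of this kind occurs (Theorem \ref{conv}).

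At the end of \cite{C}, Ciucu asks for the limit shape of a random tiling. We find it in Theorem \ref{shape}. The general theory of \cite{KO,ADPZ} and the method of \cite{KP} indicate what form such a shape should have. Our contribution is the explicit solution for the whole family, bays included, together with a direct proof that it maximizes the entropy.

\section{Statement of main results}

We work with perfect matchings of the dual graph, turned by $45^\circ$ so that the piers $a,b,c,d$ point north, east, south and west. White vertices are points of $\mathbb Z^2$. Black vertices are centers of \emph{cells}, the cell $(i,j)$ being $[i-1,i]\times[j-1,j]$. Each cell is joined to its corners. The graph $C=C_{m,n}^{a,b,c,d}$ is induced by
\begin{itemize}
\item the lattice points in $[-d,m+b]\times[0,n]$ and in $[0,m]\times([-c,-1]\cup[n+1,n+a])$;
\item the cells whose index $(i,j)$ lies in $[-d,m+b+1]\times[1,n]$ or in $[1,m]\times([-c,0]\cup[n+1,n+a+1])$.
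\end{itemize}
Throughout, $n\ge0$, $0\le a,c\le m$, $b,d\le n$ and $a+b+c+d=m+n-1$. Up to rotation this covers all tileable cruciform regions \cite[Section 2]{C}.

For vectors $\xi=(p,r)$ and $\xi'=(p',r')$ in $\mathbb C^2$ write $\br{\xi,\xi'}=pr'-rp'$ and $\ell_\xi=rz-p$. A number $x$ is identified with $(x,1)$, so that $\br{x,x'}=x-x'$ and $\ell_x=z-x$. Four sequences of vectors $(\alpha_j),(\beta_i),(\gamma_j),(\delta_i)$ define the \emph{track weights}: the edges from the cell $(i,j)$ to its corners have weights
\begin{equation}
\text{SW: }\br{\alpha_j,\beta_i},\qquad \text{NW: }\br{\beta_i,\gamma_j},\qquad \text{NE: }\br{\gamma_j,\delta_i},\qquad \text{SE: }\br{\alpha_j,\delta_i}.
\label{wt}
\end{equation}
Let $\M(C)$ be the sum, over all perfect matchings, of the product of the edge weights. Set
\[
U(\mu,\nu)=\prod_{\mu<i\le j\le\nu}\br{\beta_i,\delta_j}\quad(\mu\le\nu),\qquad
U(\mu,\nu)=\prod_{\nu<j<i\le\mu}\br{\beta_i,\delta_j}\quad(\mu\ge\nu),
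\]
define $V$ in the same way with $\alpha,\gamma$ in place of $\beta,\delta$, and put
\[
\Lambda=U(0,m)\,U(m+b+1,m)\,U(0,-d-1)\;V(0,n)\,V(n+a+1,n)\,V(0,-c-1).
\]

Let $[u]$ be the Weierstrass function $\sigma(u)$ of any lattice, or $\sin u$, or $u$. Correspondingly let $v(u)$ be $\sigma(u)^2(-\wp(u),1)$, or $(\sin^2u,1)$, or $(u^2,1)$. In each case
\[
\br{v(u),v(u')}=[u+u'][u-u'].
\]
The \emph{elliptic weights} are the track weights with
\[
\alpha_j=v(t_1+j\eta),\quad \beta_i=v(t_2+i\eta),\quad \gamma_j=v(t_3+j\eta),\quad \delta_i=v(t_4+i\eta).
\]
Their six parameters are $t_1,\dots,t_4$, $\eta$ and the modulus of the lattice. Let $\h_\eta(\nu)=\prod_{j=1}^{\nu-1}[j\eta]^{\nu-j}$ and $(\tau_1,\tau_2,\tau_3,\tau_4)=(t_1,\,t_2,\,t_3-(c+1)\eta,\,t_4-(d+1)\eta)$.

\begin{theo}\label{ell}
For the elliptic weights we have, as an identity of meromorphic functions,
\begin{multline}
\M(C_{m,n}^{a,b,c,d})=\Lambda\;\h_\eta(N)^2\prod_{k=1}^4\frac{\h_\eta(A_k)}{\h_\eta(N-A_k)}\\
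\times\prod_{1\le k<l\le4}\ \prod_{i=0}^{A_k-1}\prod_{j=0}^{A_l-1}[\tau_k-\tau_l+(j-i)\eta]\,[\tau_k+\tau_l+(N-i-j)\eta].
\label{main}
\end{multline}
\end{theo}

We return to arbitrary track weights. For polynomials $g_1,\dots,g_\nu$ of degree less than $\nu$, let $|g_1,\dots,g_\nu|$ be the determinant whose $i$th row lists the coefficients of $z^{\nu-1},\dots,z,1$ in $g_i$. Define
\[
f_1=\prod_{j=1}^{n+a+1}\ell_{\alpha_j},\qquad f_2=\prod_{i=1}^{m+b+1}\ell_{\beta_i},\qquad f_3=\prod_{j=-c}^{n}\ell_{\gamma_j},\qquad f_4=\prod_{i=-d}^{m}\ell_{\delta_i}.
\]
The polynomial $f_k$ has $N-A_k$ factors, so we can form the Sylvester determinant
\[
\Syl=|z^{A_1-1}f_1,\dots,zf_1,f_1,\ \dots,\ z^{A_4-1}f_4,\dots,zf_4,f_4|.
\]

\begin{theo}\label{det}
For all track weights, $\M(C_{m,n}^{a,b,c,d})=\Lambda\cdot\Syl$.
\end{theo}

Say that a function of $t_1,\dots,t_4$ \emph{splits} if, near a generic point, it is a product of functions that each involve at most two of the variables. Equivalently, its logarithm is annihilated by $\partial_{t_i}\partial_{t_j}\partial_{t_k}$ for all distinct $i,j,k$. The product \eqref{main} splits.

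\begin{theo}\label{conv}
Let $(\alpha_j),(\beta_i),(\gamma_j),(\delta_i)$ be sequences, indexed by $\mathbb Z$, of nonconstant holomorphic functions of $t_1,t_2,t_3,t_4$ respectively, each variable ranging over a disc. Assume that no term is identically equal to the term two places later, and that $\M\not\equiv0$ for every translate of every cruciform graph. The following are equivalent.
\begin{enumerate}
\item[(i)] $\M$ splits for all translates of all cruciform graphs.
\item[(ii)] $\M$ splits for all translates of the cruciform graphs with $m+n=2$.
\item[(iii)] Some nonzero symmetric polynomial $\Phi(x,y)$, of degree at most two in each variable, vanishes on every pair of consecutive terms of all four sequences.
\end{enumerate}
If the curve $\Phi=0$ in $\mathbb P^1\times\mathbb P^1$ is smooth, the weights are elliptic, up to a M\"obius transformation, a rescaling of the vectors and a local change of each variable $t_k$. Otherwise they are limits of such weights, on each finite graph and near a generic point.
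\end{theo}

Our last result concerns uniform weights. Let $N\to\infty$ so that the ratios of $m,n,a,b,c,d$ to $N$ converge. In the rest of this section and in Section 5, these letters and $A_k$ denote the limiting ratios. Thus $m+n=\sum A_k=1$. We assume that $n,a,c$ and all $A_k$ are positive; $b$ and $d$ may have any sign. The graph, scaled by $1/N$, tends to the polygon $\Omega=\Omega_-\cup\Omega_0\cup\Omega_+$, where
\[
\Omega_-=[0,m]\times[-c,0],\quad \Omega_0=[-d,m+b]\times[0,n],\quad \Omega_+=[0,m]\times[n,n+a].
\]
The \emph{height function} of a matching is defined on faces. On crossing an edge whose black end is on the left, it changes by $3/4$ if the edge is in the matching, and by $-1/4$ if not.

Put $(z_1,z_2,z_3,z_4)=(0,2,3,6)$ and $(e_1,e_2,e_3,e_4)=(y,\,x,\,n-y,\,m-x)$, and define
\begin{gather*}
W=\prod_k(s-z_k),\qquad Q=\sum_k\frac{A_kW}{s-z_k},\qquad G_k=Q-\frac W{s-z_k},\qquad R=s-\frac WQ,\\
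F(s;x,y)=\sum_ke_k\prod_{l\ne k}G_l,\\
S(s;x,y)=\sum_ke_k\log(R-z_k)-\log(R-s)+\sum_kA_k\log(s-z_k).
\end{gather*}
We regard $G_k$ and $F$ as binary forms of degrees 2 and 6, so that $s=\infty$ may be a zero. The logarithms are principal for $\im s>0$, and are extended to the real line by continuity.

\begin{theo}\label{shape}
{\rm(a)} For $(x,y)\in\Omega$, the form $F$ has at most one zero $s(x,y)$ in the upper half-plane. The set $\mathcal L$ where it has one is mapped by $s$ homeomorphically onto the upper half-plane. The boundary of $\mathcal L$ (the arctic curve) is the envelope of the lines $F(s;x,y)=0$, $s\in\RP$.

{\rm(b)} The height function of a uniformly random tiling, scaled by $1/N$ and with a suitable additive constant, converges uniformly in probability to a function $h$, and on $\mathcal L$
\begin{equation}
h(x,y)=\frac{x+y}2-\frac1\pi\im S(s(x,y);x,y).
\label{h}
\end{equation}
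The zeros of $WG_1G_2G_3G_4$ cut $\RP$ into twelve arcs. At almost every point of $\Omega\setminus\mathcal L$ exactly one arc contains more than one zero of $F$, formula \eqref{h} holds with $s(x,y)$ any point of that arc, and $\nabla h$ is one of the frozen slopes $(\pm\frac12,\pm\frac12)$.
\end{theo}

Section 3 proves Theorems \ref{ell} and \ref{det} and derives \eqref{ciucu} and a $q$-analogue from them. Sections 4 and 5 prove the other two theorems. Section 6 contains an example and some open questions.

\section{Proof of Theorems \ref{ell} and \ref{det}}

We begin with two determinant evaluations. The first is a form of Krattenthaler's lemma \cite[Lemma 3]{Kra}.

\begin{lem}\label{kr}
If $g_k=\prod_{1\le i\le k}\ell_{\xi_i}\prod_{k<i\le\nu}\ell_{\zeta_i}$, then $|g_0,\dots,g_\nu|=\prod_{1\le i\le j\le\nu}\br{\zeta_j,\xi_i}$.
\end{lem}

\begin{proof}
By homogeneity we may assume that the $\xi_i$ and $\zeta_i$ are numbers. Replace each $g_k$ with $k\ge1$ by $g_k-g_{k-1}$ and expand along the first column. This gives $\prod_k(\zeta_k-\xi_k)$ times the determinant for $\xi_1,\dots,\xi_{\nu-1}$ and $\zeta_2,\dots,\zeta_\nu$. Now use induction.
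\end{proof}

\begin{lem}\label{syl}
For the elliptic weights, $\Syl$ is the right side of \eqref{main} without the factor $\Lambda$.
\end{lem}

\begin{proof}
Write $\ell(u)=\ell_{v(u)}$, so that $f_k=\prod_{j=1}^{N-A_k}\ell(\tau_k+j\eta)$. Consider the polynomial in $z$
\[
\Pi(y)=\prod_{j=1}^{N-1}\ell(y+\epsilon_j),\qquad \epsilon_j=(j-N/2)\eta.
\]
(This product occurs as a reproducing kernel in Rosengren's work \cite{Ros}.) Its value, as a binary form, at $v(x)$ is
\[
\prod_j[x+y+\epsilon_j][x-y-\epsilon_j]=\prod_j\br{v(x+\epsilon_j),v(y)},
\]
because $\epsilon_{N-j}=-\epsilon_j$. By interpolation in $x$, the coefficients of $\Pi(y)$ are therefore forms of degree $N-1$ in the two coordinates of $v(y)$. Vandermonde's determinant gives
\begin{equation}
|\Pi(y_1),\dots,\Pi(y_N)|=\kappa\prod_{i<j}[y_i+y_j][y_i-y_j],
\label{van}
\end{equation}
with $\kappa$ independent of the $y_i$.

Substitute the $N$ points $y_{k,i}=\tau_k+(N/2-i)\eta$, $0\le i<A_k$, in lexicographic order. We have
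\[
\Pi(y_{k,i})=f_k\prod_{1\le j\le i}\ell(\tau_k+(1-j)\eta)\prod_{i<j<A_k}\ell(\tau_k+(N-j)\eta).
\]
By Lemma \ref{kr}, the left side of \eqref{van} becomes
\[
\Syl\cdot\prod_k\ \prod_{0\le i<j<A_k}[2\tau_k+(N-i-j)\eta]\,[(N-j+i)\eta].
\]
On the right side, the pairs of points from different blocks give the second line of \eqref{main}. The pair $y_{k,i},y_{k,j}$ gives $[2\tau_k+(N-i-j)\eta][(j-i)\eta]$, and the first of these factors cancels. So $\Syl$ is the second line of \eqref{main} times $\kappa\prod_k\chi(A_k)$, where
\[
\chi(A)=\prod_{0\le i<j<A}\frac{[(j-i)\eta]}{[(N-j+i)\eta]}=\frac{\h_\eta(A)\h_\eta(N)}{\h_\eta(N-A)}\prod_{j=1}^{N-1}[j\eta]^{-A}.
\]
This computation applies to any nonnegative $A_k$ with sum $N$. For $(N,0,0,0)$ we have $\Syl=1$, so $\kappa=1/\chi(N)$. The lemma follows.
\end{proof}

Take $[u]=u$ and let $\eta\to0$. The powers of $\eta$ cancel. We find that if the four sequences are constant, with values $\xi_1,\dots,\xi_4$, then
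\begin{equation}
\Syl=\h(N)^2\prod_k\frac{\h(A_k)}{\h(N-A_k)}\prod_{k<l}\br{\xi_k,\xi_l}^{A_kA_l}.
\label{const}
\end{equation}
This holds first for numbers $\xi_k$, and then for vectors by homogeneity.

\begin{proof}[Proof of Theorem \ref{det}]
At first let all parameters be scalar indeterminates, and write $\doteq$ for equality up to sign. Let $K$ be the matrix, with rows indexed by cells and columns by lattice points, whose entries are the weights \eqref{wt} with the sign of each SE edge reversed. Every bounded face of $C$ is a 4-cycle with exactly one SE edge. By the Kasteleyn--Percus theorem \cite{Per}, the minor of $K$ on the vertices of $C$ is $\pm\M(C)$.

\smallskip
\emph{Completing the graph.} Let $b'=\max(b+1,0)$, $d'=\max(d+1,0)$ and
\[
\Gamma=\bigl([-d',m+b']\times[0,n]\bigr)\cup\bigl([0,m]\times[-c-1,n+a+1]\bigr).
\]
From now on restrict $K$ to the cells and lattice points of $\Gamma$. Let $K^D$ denote $K$ with the columns in a set $D$ deleted. We use $D=D_1\cup\dots\cup D_4$, where $D_1$ and $D_3$ are the top and bottom rows of points of $\Gamma$, and
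\begin{align*}
D_2&=\{(m+b+1,t):0\le t\le n\}\cup\{(s,0):m+b+1<s\le m\},\\
D_4&=\{(-d-1,t):0\le t\le n\}\cup\{(s,0):0\le s<-d-1\}.
\end{align*}
These sets are disjoint, since $m+b+d+1=n+A_1+A_3\ge0$.

Deleting $D$ leaves the graph $C$, together with the cells and the undeleted points of the rectangles $[m+b+1,m]\times[0,n]$ (if $b<-1$) and $[0,-d-1]\times[0,n]$ (if $d<-1$). The cells of the first rectangle are forced to be matched to their NE corners, and those of the second to their NW corners. If $B$ is the weight of these forced edges, then
\begin{equation}
\det K^D\doteq B\,\M(C).
\label{bay}
\end{equation}

\smallskip
\emph{The kernel of $K$.} We use the discrete exponential functions of \cite{Ken}. Define $E(s,t)=X_sY_t$ by
\[
X_0=\prod_{i=1}^m(z-\delta_i),\quad \frac{X_s}{X_{s-1}}=\frac{z-\beta_s}{z-\delta_s},\qquad
Y_0=\prod_{j=1}^n(z-\gamma_j),\quad \frac{Y_t}{Y_{t-1}}=\frac{z-\alpha_t}{z-\gamma_t}.
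\]
Fix a cell. If the entry of $K$ at its corner $w$ is $\xi-\xi'$, then $E(w)(z-\xi)(z-\xi')$ is the same for all four corners. The four quantities
\[
\frac{\xi-\xi'}{(z-\xi)(z-\xi')}=\frac1{z-\xi}-\frac1{z-\xi'}
\]
add up to zero. Hence $KE=0$.

For $w\in\Gamma$, the function $E(w)$ has a polynomial part of degree $N-1$. Its finite poles are simple and lie among
\[
\gamma_j\ (n<j\le n+a+1),\quad \delta_i\ (m<i\le m+b'),\quad \alpha_j\ (-c\le j\le0),\quad \beta_i\ (-d'<i\le0).
\]
Using the $N$ coefficients and these residues as coordinates, we view $E$ as a matrix with one row for each point. Its number of columns equals the size of the set $O$ of points of $\Gamma$ on the coordinate axes. We show next that $\det K^O$ and the minor $\det E_O$ on the rows $O$ are nonzero. The columns of $E$ then form a basis of $\ker K$, so complementary maximal minors of $K$ and $E$ are proportional up to sign:
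\begin{equation}
\det K^D\doteq\det E_D\,\frac{\det K^O}{\det E_O}.
\label{dual}
\end{equation}

\smallskip
\emph{The minors at $O$.} Pair each cell with its corner farthest from the origin. This makes $K^O$ triangular, so $\det K^O$ is, up to sign, the weight of this matching.

Walk in $O$ from $(0,n)$ to $(0,0)$ and on to $(m,0)$. Along the walk $E$ is a polynomial, and each step replaces one of its linear factors. By Lemma \ref{kr}, these $N$ polynomials have determinant
\begin{equation}
\doteq U(0,m)\,V(0,n)\prod_{i=1}^m\prod_{j=1}^n(\gamma_j-\delta_i).
\label{L}
\end{equation}
The double product is the contribution to $\det K^O$ of the cells in $[0,m]\times[0,n]$.

Each further point of $O$, going outward, brings one new pole, and multiplies $\det E_O$ by the residue there. For $(s,0)$ with $s>m$ this residue is $Y_0(\delta_s)\operatorname{Res}_{\delta_s}X_s$. The factor $Y_0(\delta_s)$ is, up to sign, the contribution to $\det K^O$ of the cells in column $s$. The same cancellation takes place in the other three directions. Therefore
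\begin{equation}
\frac{\det E_O}{\det K^O}\doteq U(0,m)V(0,n)\,\rho_1\rho_2\rho_3\rho_4,\qquad
\rho_2=\prod_{m<s\le m+b'}\frac{\prod_{1\le i\le s}(\delta_s-\beta_i)}{\prod_{m<i<s}(\delta_s-\delta_i)},
\label{O}
\end{equation}
where $\rho_1,\rho_3,\rho_4$ are the corresponding products of residues of $Y_t$ or $X_s$ for the other piers.

\smallskip
\emph{The minor at $D$.} Suppose $b\ge-1$. The rows in $D_2$ are $f_2Y_t/g$ for $0\le t\le n$, where $g=\prod_{m<i\le m+b+1}(z-\delta_i)$. Replace $Y_0,\dots,Y_n$ by
\[
1,\ z,\ \dots,\ z^b,\quad g,\ zg,\ \dots,\ z^{A_2-1}g.
\]
These are monic of degrees $0,\dots,n$, so by Lemma \ref{kr} the replacement extracts the factor $\pm V(0,n)$. The rows $z^kf_2/g$ with $k\le b$ are now the only rows with poles at the zeros of $g$. Their matrix of residues is a rescaled Vandermonde matrix, with determinant
\[
\doteq\prod_{m<s\le m+b+1}\frac{f_2(\delta_s)}{\prod_{m<i<s}(\delta_s-\delta_i)}\doteq\rho_2\,U(m+b+1,m).
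\]
After expanding along these columns, the rows that remain from $D_2$ are $z^kf_2$ with $k<A_2$.

Suppose $b<-1$. Then $\rho_2=1$, and the $A_2$ rows in $D_2$ are polynomials divisible by $f_2$. The set $D_2$ is the left and bottom boundary of a rectangle. As in \eqref{L}, replacing these rows by $z^kf_2$, $k<A_2$, extracts $\pm U(m+b+1,m)V(0,n)$ times the weight of the forced edges in that rectangle.

The set $D_4$ is the mirror image of this, and $D_1,D_3$ are treated as in the first case. Altogether
\[
\det E_D\doteq B\,\rho_1\rho_2\rho_3\rho_4\,U(0,m)V(0,n)\,\Lambda\,\Syl.
\]
With \eqref{bay}, \eqref{dual} and \eqref{O} this gives the polynomial identity $\M(C)=\pm\Lambda\Syl$. For constant sequences with $\alpha>\beta>\gamma>\delta$ we have $\M(C)\ge0$, $\Lambda>0$ and, by \eqref{const}, $\Syl>0$. So the sign is $+$.

\smallskip
\emph{Vector parameters.} Both sides are homogeneous in each vector. For $\M(C)$ this holds because the edges involving a given vector are those crossing one line, all with their black end on the same side, so every perfect matching contains equally many of them. Both sides are also $SL_2$-invariant. For $\Syl$ this holds because $SL_2$ acts with determinant one on binary forms of any given degree. By the scalar case, the ratio of the two sides is a monomial in the second coordinates of the vectors. An invariant monomial of this kind equals 1.
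\end{proof}

Theorem \ref{det} and Lemma \ref{syl} together prove Theorem \ref{ell}.

For the constant sequences $\alpha=(1,1)$, $\beta=(0,1)$, $\gamma=(-1,1)$, $\delta=(-1,0)$, all edge weights equal 1, while $\br{\alpha,\gamma}=2$ and $\br{\beta,\delta}=1$. Theorem \ref{det} and \eqref{const} then give \eqref{ciucu}.

Next take $[u]=\sin u$ and send the $t_k$ to imaginary infinity, keeping their differences fixed. After a common rescaling, the sequences become arbitrary geometric progressions with ratio $q=e^{2\sqrt{-1}\,\eta}$. Let $\beta_i=\lambda q^i$ and $\delta_i=-\mu q^i$, and let $\alpha\to\infty$ and $\gamma\to0$. After normalization, the NW and NE edges in column $i$ have weights $\lambda q^i$ and $\mu q^i$, and the other edges have weight 1. By \eqref{main}, $\M(C)$ is then a monomial in $\lambda,\mu,q$ times
\[
U(0,m)U(m+b+1,m)U(0,-d-1)\,\h_q(N)^2\prod_k\frac{\h_q(A_k)}{\h_q(N-A_k)}\prod_{i=0}^{A_2-1}\prod_{j=0}^{A_4-1}(\lambda q^{d+1+j}+\mu q^i),
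\]
where $\h_q(\nu)=\prod_{j=1}^{\nu-1}(1-q^j)^{\nu-j}$. Up to rescaling around vertices, the weights of \cite{LN} are of this type, with $\lambda/\mu$ a prescribed power of $q$.

\section{Proof of Theorem \ref{conv}}

By an \emph{arc} we mean in this section a nonconstant holomorphic map from a disc to $\mathbb P^2$, lifted to $\mathbb C^3$.

\begin{lem}\label{conic}
Let $P,Q,R$ be arcs such that $\Delta=\det(P(t_1),Q(t_2),R(t_3))$ is not identically zero and splits. Then either all three lie on an irreducible conic, or exactly two lie on a common line.
\end{lem}

\begin{proof}
Since $\Delta\not\equiv0$, the three arcs do not lie on one line. Assume that no two do. By the Pl\"ucker relation,
\[
\partial_{t_1}\partial_{t_2}\log\Delta=\det(P,P',R)\det(Q,Q',R)/\Delta^2,
\]
and by hypothesis this is a function $\lambda(t_1,t_2)$. Let $L_P=\det(P,P',\cdot)$, $L_Q=\det(Q,Q',\cdot)$ and $L=\det(P,Q,\cdot)$ be the equations of the two tangents and of the chord. For generic $(t_1,t_2)$ the tangents are distinct, so the quadratic form $L_PL_Q-\lambda L^2$ is nonzero. It vanishes on the arc $R$ and at the points $P(t_1)$ and $Q(t_2)$.

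Suppose that one of the arcs is not contained in a line. By symmetry we may take it to be $R$. A conic containing $R$ is then unique and irreducible, and by the above it contains $P$ and $Q$.

Suppose instead that the arcs lie on three distinct lines. Then $L_PL_Q=\lambda L^2$ on the line of $R$, and so $\lambda\ne0$. Hence a generic chord passes through the fixed point where the lines of $P$ and $R$ meet. But it meets the line of $P$ only at the moving point $P(t_1)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{conv}]
Clearly (i) implies (ii). Assume (ii). Let $\hat\alpha_j$ be the arc traced by the coefficients of $(z-\alpha_j)(z-\alpha_{j+1})$, and define $\hat\beta_i,\hat\gamma_j,\hat\delta_i$ likewise. Quadratic forms in $(1,x+y,xy)$ are the same as symmetric biquadratic polynomials. So we must show that all these arcs lie on one conic, possibly reducible.

The factor $\Lambda$ splits, so $\Syl$ splits whenever $\M$ does. The translates of the four graphs with $m=n=1$ and $(a,b,c,d)$ a permutation of $(1,0,0,0)$ show that Lemma \ref{conic} applies to any three arcs of each quadruple $(\hat\alpha_j,\hat\gamma_{j-1},\hat\beta_i,\hat\delta_{i-1})$.

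Suppose that some arc is not contained in a line, and take a quadruple containing it. Among the other three arcs there are two that do not lie on a common line. The lemma puts these two and the given arc on an irreducible conic. A second application puts the fourth arc on the same conic. Quadruples with the same $i$ or the same $j$ share arcs, so all arcs lie on this conic.

Otherwise each arc spans a line, and by the lemma each quadruple spans two lines, each of them twice. If some pair $\hat\alpha_j,\hat\gamma_{j-1}$ spans two different lines, then every pair $\hat\beta_i,\hat\delta_{i-1}$ spans the same two lines, and hence so does every quadruple. In the remaining case, $\hat\alpha_j,\hat\gamma_{j-1}$ span one line $L_j$ and $\hat\beta_i,\hat\delta_{i-1}$ span one line $L'_i$, with $L'_i\ne L_j$ for all $i,j$. The translates of $C_{2,0}^{1,-1,1,0}$ and $C_{2,0}^{1,-1,2,-1}$ let us apply the lemma to $(\hat\alpha_j,\hat\beta_i,\hat\gamma_{j-2})$ and $(\hat\alpha_j,\hat\beta_i,\hat\delta_i)$. This gives $L_j=L_{j-1}$ and $L'_i=L'_{i+1}$. So all arcs lie on two lines, and (iii) follows.

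Now assume (iii), and suppose first that the curve $\Phi=0$ is smooth. We use its classical parametrization (see \cite[\S15.10]{Bax}). The curve has genus one. The involution preserving $x$ and the involution exchanging $x$ and $y$ both have fixed points, so in a suitable uniformizing variable they are $u\mapsto-u$ and $u\mapsto-u-\eta$. Thus $x=\psi(u)$ and $y=\psi(u+\eta)$, where $\psi$ is even of order two, and is therefore a M\"obius transform of $\wp$. The roots of $\Phi(\psi(u),\cdot)$ are $\psi(u\pm\eta)$.

Let $(\xi_j)$ be the $k$th sequence. Locally $(\xi_0,\xi_1)=(\psi(u),\psi(u+\eta))$ with $u=u(t_k)$. Since $\xi_{j+1}\not\equiv\xi_{j-1}$, induction gives $\xi_j=\psi(u+j\eta)$ for all $j$. A M\"obius transformation and a rescaling of the vectors multiply $\M$ by functions of one variable each. So $\M$ splits by Theorem \ref{ell}.

For arbitrary $\Phi$, fix a graph and a generic point $(t_1,\dots,t_4)$. For the finitely many relevant $j$, the values $\xi_{j\pm1}$ are then simple roots of $\Phi(\xi_j,\cdot)$. A generic symmetric biquadratic curve is smooth, so we can choose symmetric $\Phi_\epsilon\to\Phi$ with smooth zero sets. Keep $\xi_0$ fixed and solve $\Phi_\epsilon(\xi^\epsilon_j,\xi^\epsilon_{j\pm1})=0$ successively by the implicit function theorem. Then $\xi_j^\epsilon\to\xi_j$ uniformly near the chosen point. The perturbed generating functions split by the smooth case, and the equations $\partial_{t_i}\partial_{t_j}\partial_{t_k}\log\M=0$ pass to the limit.
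\end{proof}

\section{Proof of Theorem \ref{shape}}

We recall the variational principle of Cohn, Kenyon and Propp \cite{CKP} in our coordinates. For a slope $(h_x,h_y)$ inside $[-\frac12,\frac12]^2$, let $\omega_1,\dots,\omega_4$ be the positive numbers with sum 1 such that
\begin{equation}
h_x=\tfrac12-\omega_2-\omega_3,\quad h_y=\tfrac12-\omega_1-\omega_2,\quad \sin\pi\omega_1\sin\pi\omega_3=\sin\pi\omega_2\sin\pi\omega_4.
\label{om}
\end{equation}
The function $\ent=-\sum_k\int_0^{\omega_k}\log(2\sin\pi t)\,dt$ extends to a continuous concave function on the closed square, and it vanishes at the corners. Suppose that the rescaled boundary heights converge. Then the rescaled random height function converges uniformly in probability to the unique maximizer of $\iint_\Omega\ent(\nabla g)$, among Lipschitz functions $g$ with the limiting boundary values and with gradient in the square. Moreover, $N^{-2}\log\M$ tends to the maximum.

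We construct $h$ together with a conjugate function $h^*$ which certifies that $h$ is the maximizer. Indices $k$ are taken modulo 4.

\smallskip
\emph{Step 1: twelve marked points.} The cubic $Q$ has three zeros $w_i$, interlacing the $z_k$. Partial fractions give $R=\mathrm{const}+\sum c_i/(s-w_i)$ with $c_i>0$. So $R$ maps the upper half-plane to the lower one, and covers $\RP$ three times, reversing orientation. It fixes each $z_k$. Hence the preimages of $z_1,\dots,z_4$, which we call \emph{marked points}, are in cyclic order
\[
z_1^-,z_1,z_1^+,\ \dots,\ z_4^-,z_4,z_4^+,\qquad\text{where }R(z_k^\pm)=z_{k\mp1}.
\]
Since $Q(R-z_k)=(s-z_k)G_k$, they are the zeros of $WG_1G_2G_3G_4$. Put $\bar e_k=1-A_k-e_k$, so that
\[
(\bar e_1,\bar e_2,\bar e_3,\bar e_4)=(n+a-y,\ m+b-x,\ y+c,\ x+d).
\]
Up to a term independent of $s$ we have $S=\sum e_k\log G_k-\sum\bar e_k\log(s-z_k)$. So $S$ has logarithmic singularities, with coefficient $e_{k\mp1}$ at $z_k^\pm$ and $-\bar e_k$ at $z_k$. Using $\sum A_k/(s-z_k)=1/(s-R)$ we also find
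\[
\partial_sS=R'\Bigl(\sum_k\frac{e_k}{R-z_k}-\frac1{R-s}\Bigr)=\frac{R'Q^2F}{WG_1G_2G_3G_4}.
\]
Here $R'Q^2$ is a quartic with no real zeros.

We have $G_l(z_k)=A_kW'(z_k)$ for $l\ne k$ and $G_k(z_k)=(A_k-1)W'(z_k)$. Thus $F(z_k)=-A_k^2W'(z_k)^3\bar e_k$. At $z_k^\pm$ only the term $e_{k\mp1}\prod_{l\ne k\mp1}G_l$ of $F$ survives, and the product in it has the same sign there as at $z_k$. So the values of $F$ at the marked points are fixed positive multiples of
\begin{equation}
e_2,\ \bar e_1,\ e_4;\quad -e_3,\ -\bar e_2,\ -e_1;\quad e_4,\ \bar e_3,\ e_2;\quad -e_1,\ -\bar e_4,\ -e_3.
\label{signs}
\end{equation}
The twelve sides of $\Omega$, in clockwise order, lie on the lines where these entries vanish. (If $b=0$ or $d=0$, some sides have length zero.) Call a point \emph{generic} if it lies on none of these lines. Inspection of \eqref{signs} shows two things.
\begin{enumerate}
\item[(A)] At a generic point of $\Omega$ the cyclic sequence \eqref{signs} has exactly four sign changes.
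\item[(B)] At points of $\Omega$ just inside a side, the entry belonging to that side has the same sign as its two neighbors.
\end{enumerate}

\smallskip
\emph{Step 2: choosing a zero.} To the three rectangles we assign \emph{separators}:
\[
\Omega_0:\ z_1,z_2,z_3,z_4;\qquad \Omega_+:\ z_1,z_2^+,z_3,z_4^-;\qquad \Omega_-:\ z_1,z_2^-,z_3,z_4^+.
\]
By \eqref{signs}, in the interior of each rectangle $F$ alternates in sign at the separators. So it has an odd number of zeros between consecutive separators. There are six zeros in all. Either two are complex conjugate, and we let $s(x,y)$ be the one in the upper half-plane; or three lie between the same two separators, and we let $s(x,y)$ be the middle one. A double zero is always a middle one, so $s(x,y)$ is continuous in the interior of each rectangle. By (A), at a generic point where all zeros are real, exactly one of the twelve arcs contains more than one zero. This arc contains $s(x,y)$.

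Define $h$ by \eqref{h}, and put $h^*=\re S(s(x,y);x,y)$. If $s(x,y)$ approaches a marked point $p$, the coefficient of the logarithm at $p$ is a constant multiple of $F(p)$, which is $O(|s(x,y)-p|)$ in a local coordinate. So $h$ and $h^*$ are continuous in the interior of each rectangle. The function $s(x,y)$ is semialgebraic, hence smooth off finitely many algebraic curves. Since $\partial_sS=0$ at $s(x,y)$, we have almost everywhere, with $z=R(s(x,y))$,
\begin{equation}
\nabla\bigl(S(s(x,y);x,y)\bigr)=\bigl(\log(z-z_2)-\log(z-z_4),\ \log(z-z_1)-\log(z-z_3)\bigr).
\label{grad}
\end{equation}
The imaginary parts are bounded. The real parts are logarithms of positive semialgebraic functions, hence integrable. So on each rectangle $h$ is Lipschitz and $h^*\in W^{1,1}$.

Let $\pi\omega_k$ be the angle subtended at $z$ by $[z_k,z_{k+1}]$ for $k=1,2,3$, and let $\omega_4=1-\omega_1-\omega_2-\omega_3$. Then
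\[
\sin\pi\omega_k=\frac{|\im z|\,|z_{k+1}-z_k|}{|z-z_k|\,|z-z_{k+1}|},
\]
and the four lengths $|z_{k+1}-z_k|$ are $2,1,3,6$. Together with \eqref{grad}, this gives \eqref{om}. If $z$ is real, one $\omega_k$ equals 1 and the slope is frozen. If $z$ is not real, substituting in $d\ent=-\sum\log(2\sin\pi\omega_k)\,d\omega_k$ shows that the gradient of $\ent$ at $\nabla h$ is $(h^*_y-\log2,\,-h^*_x-\log3)$. By concavity, every slope $(g_x,g_y)$ in the square satisfies
\begin{equation}
\ent(g_x,g_y)-\ent(\nabla h)\le(h_y^*-\log2)(g_x-h_x)-(h_x^*+\log3)(g_y-h_y).
\label{sub}
\end{equation}
Expressed through \eqref{grad}, both sides are continuous in $z$ away from $z_1,\dots,z_4$. So \eqref{sub} holds for real $z$ as well.

\smallskip
\emph{Step 3: boundary values.} On each of the twelve arcs $J$, the function $\im S$ does not depend on $s$. So \eqref{h} with $s\in J$ defines an affine function $h_J$. For the two arcs adjacent to a marked point $p$, these functions differ, up to sign, by the coefficient of the logarithm at $p$. They therefore agree on the side belonging to $p$, and the $h_J$ glue to a continuous function on $\partial\Omega$.

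By \eqref{grad}, this function has $x$-derivative $\frac12$ on the sides in $y=0$ and $y=n+a$, and $-\frac12$ on those in $y=n$ and $y=-c$. It has $y$-derivative $-\frac12$ on the sides in $x=0$ and $x=m+b$, and $\frac12$ on those in $x=m$ and $x=-d$. These are the slopes of the limiting boundary heights. Indeed, each side cuts two unused edges per unit length, and in the four cases their black ends lie to the south, north, west and east, respectively.

Now let a generic $(x,y)\in\Omega$ tend to an interior point of the side belonging to $p$, and let $p',p''$ be the neighbors of $p$. In the limit $F(p)=0$, while $F(p')F(p'')>0$ by (B). So in the limit $F$ has two zeros in $(p',p'')$. By (A) and (B), the other four zeros are limits of zeros forced by sign changes outside this interval. Hence $s(x,y)$ accumulates only at the two zeros in $(p',p'')$, and $h$ tends to the boundary value just described. We have also shown that all zeros of $F$ are real on $\partial\Omega$; at the corners this follows by continuity.

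\smallskip
\emph{Step 4: the two interfaces.} Take an interior point of the segment $\Omega_0\cap\Omega_+$. Near it $F$ alternates in sign at both sets of separators. The two rules choose the same zero, unless one of the arcs $(z_2,z_2^+)$, $(z_4^-,z_4)$ contains two zeros. In that case both choices lie in this arc, so $h$ is continuous across the segment. On these arcs $\omega_1=1$ or $\omega_4=1$, so $h_x=\frac12$.

The rule for $\Omega_0$ chooses the zero nearer to $z_2^+$, respectively $z_4^-$. At that marked point the logarithm has coefficient $e_1=n>0$, so $\re S\to-\infty$. If the two zeros are distinct, the nearer one is thus the local maximum of $\re S$ on the arc, and the other is the local minimum. Writing $h_0^*$ and $h_\pm^*$ for $h^*$ on the three rectangles, we obtain
\begin{equation}
h_0^*\ge h_+^*\text{ on }\Omega_0\cap\Omega_+,\quad\text{and $h_x=\tfrac12$ where the inequality is strict.}
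\label{jp}
\end{equation}
The same argument, with the arcs $(z_2^-,z_2)$ and $(z_4,z_4^+)$, shows that $h$ is continuous across $\Omega_0\cap\Omega_-$ and that
\begin{equation}
h_0^*\ge h_-^*\text{ on }\Omega_0\cap\Omega_-,\quad\text{and $h_x=-\tfrac12$ where the inequality is strict.}
\label{jm}
\end{equation}

\smallskip
\emph{Step 5: maximality.} By Steps 2--4, $h$ is admissible in the variational problem. Let $g$ be another admissible function. Then $u=g-h$ is Lipschitz and vanishes on $\partial\Omega$. Integrate \eqref{sub} over $\Omega$. The terms with $\log2$ and $\log3$ contribute zero. Green's formula on each of the three rectangles gives
\[
\iint_\Omega\bigl(\ent(\nabla g)-\ent(\nabla h)\bigr)\le\int_{\Omega_0\cap\Omega_+}(h_0^*-h_+^*)\,u_x\,dx-\int_{\Omega_0\cap\Omega_-}(h_0^*-h_-^*)\,u_x\,dx.
\]
Since $|g_x|\le\frac12$, the right side is at most zero by \eqref{jp} and \eqref{jm}. So $h$ is the maximizer, which proves (b).

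\smallskip
\emph{Step 6: the arctic curve.} The form $F$ is affine in $(x,y)$, with
\[
F_x=(z_2-z_4)Q^2(R-z_1)(R-z_3),\qquad F_y=(z_1-z_3)Q^2(R-z_2)(R-z_4).
\]
These are sextic forms with simple, real, interlacing zeros. So $F_x/F_y$ is not real for $\im s>0$, and it has no critical point on $\RP$. Consequently, for $\im s>0$ the equation $F=0$ has a unique real solution $(x,y)=\phi(s)$. The map $\phi$ extends continuously to $\RP$, where it solves $F=\partial_sF=0$ and so traces the envelope.

By Step 3, the image of the upper half-plane under $\phi$ avoids $\partial\Omega$. It is connected, so it lies inside $\Omega$ provided $\mathcal L\ne\emptyset$. The quotient of hyperfactorials in \eqref{const} is a positive integer, because $\Syl$ has integer coefficients. Hence \eqref{ciucu} gives $\lim N^{-2}\log\M\ge\frac12n^2\log2>0$. So $h$ is not frozen everywhere, and $\mathcal L\neq\emptyset$. Thus $\phi$ is inverse to $s(x,y)$ on $\mathcal L$. At points of $\mathcal L$ the four real zeros of $F$ are simple, so $\phi(\RP)$ is disjoint from $\mathcal L$ and equals its boundary. This proves (a). \hfill$\square$

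\section{Concluding remarks}

The equations $z=R(s)$ and $F=0$ can be written in the symmetric form
\[
\frac1{s-z}=\sum_k\frac{A_k}{s-z_k},\qquad \frac1{z-s}=\sum_k\frac{e_k}{z-z_k},
\]
which is invariant under M\"obius transformations. For the regular cross, with $m=n=\frac12$ and $a=b=c=d=\frac14$, move the $z_k$ to the fourth roots of unity. Then $z=s^{-3}$, and in coordinates $(X,Y)$ centered at the middle of the cross the tangent lines are $X\cos3\theta+Y\sin3\theta=\frac12\cos2\theta$. So the arctic curve is an epicycloid with four cusps, one opposite each inner corner of the cross, at distance $\frac13$ from the center.

Theorem \ref{conv} concerns track weights, and factors involving at most two of the four families. It does not exclude product formulas for other weights, or formulas with factors that involve three families, and we do not know whether any exist. Theorem \ref{shape} is proved for uniform weights only. The limit shapes for positive elliptic weights, with $\eta$ of order $1/N$, remain to be found.

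\begin{thebibliography}{99}

\bibitem{ADPZ} K. Astala, E. Duse, I. Prause and X. Zhong, \emph{Dimer models and conformal structures}, arXiv:2004.02616.

\bibitem{Bax} R. J. Baxter, \emph{Exactly solved models in statistical mechanics}, Academic Press, 1982.

\bibitem{BGR} A. Borodin, V. Gorin and E. M. Rains, \emph{$q$-Distributions on boxed plane partitions}, Selecta Math. 16 (2010), 731--789.

\bibitem{BdT} C. Boutillier and B. de Tili\`ere, \emph{Fock's dimer model on the Aztec diamond}, arXiv:2405.20284.

\bibitem{BC} S. H. Byun and M. Ciucu, \emph{A short combinatorial proof of Di Francesco's conjecture on Aztec triangles}, arXiv:2508.04545.

\bibitem{C} M. Ciucu, \emph{Cruciform regions and a conjecture of Di Francesco}, arXiv:2104.09405.

\bibitem{CKP} H. Cohn, R. Kenyon and J. Propp, \emph{A variational principle for domino tilings}, J. Amer. Math. Soc. 14 (2001), 297--346.

\bibitem{CHK} S. Corteel, F. Huang and C. Krattenthaler, \emph{Domino tilings of generalized Aztec triangles}, arXiv:2305.01774.

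\bibitem{Ken} R. Kenyon, \emph{The Laplacian and Dirac operators on critical planar graphs}, Invent. Math. 150 (2002), 409--439.

\bibitem{KO} R. Kenyon and A. Okounkov, \emph{Limit shapes and the complex Burgers equation}, Acta Math. 199 (2007), 263--302.

\bibitem{KP} R. Kenyon and I. Prause, \emph{Limit shapes from harmonicity: dominos and the five vertex model}, arXiv:2310.06429.

\bibitem{KKS} C. Koutschan, C. Krattenthaler and M. J. Schlosser, \emph{Determinant evaluations inspired by Di Francesco's determinant for twenty-vertex configurations}, J. Symbolic Comput. 127 (2025).

\bibitem{Kra} C. Krattenthaler, \emph{Advanced determinant calculus}, S\'em. Lothar. Combin. 42 (1999), B42q.

\bibitem{LN} T. Lai and A. T. Nguyen, \emph{Domino tilings of cruciform regions}, arXiv:2604.04146.

\bibitem{MPP} A. H. Morales, I. Pak and G. Panova, \emph{Hook formulas for skew shapes III. Multivariate and product formulas}, Algebr. Comb. 2 (2019), 815--861.

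\bibitem{Per} J. K. Percus, \emph{One more technique for the dimer problem}, J. Math. Phys. 10 (1969).

\bibitem{Ros} H. Rosengren, \emph{Sklyanin invariant integration}, Int. Math. Res. Not. (2004), 3207--3232.

\bibitem{Sch} M. Schlosser, \emph{Elliptic enumeration of nonintersecting lattice paths}, J. Combin. Theory Ser. A 114 (2007), 505--521.

\end{thebibliography}

\end{document}
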